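\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ar}{\leftarrow}
\newcommand{\rar}{\rightarrow}
\newcommand{\lrar}{\leftrightarrow}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\id}[1]{\mathit{#1}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\Body}{\id{Body}}
\newcommand{\mem}{\id{mem}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Program Completion without Tightness\\ in the Input Language of GRINGO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrison, Lifschitz and Raju defined completion for {\sc gringo} programs with aggregates and proved that it characterizes the stable models of tight programs. We remove the tightness hypothesis. Adding one least fixed point sentence for each recursive component gives a characterization of all stable models, finite or infinite, of every finite program, with unrestricted recursion through the aggregates of {\sc gringo}. We then determine when fixed points can be avoided. The programs that recurse through a given set of aggregate tests all have first-order descriptions, with auxiliary predicates, if and only if these tests are convex and satisfy a topological condition that we call openness. If recursive aggregates do not project variables away, then openness alone is necessary and sufficient. For finite stable models, neither fixed points nor auxiliary predicates are needed.
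\end{abstract}

\section{Introduction}

The reason for wanting a completion theorem for arbitrary {\sc gringo} programs comes from verification: a program that has been turned into classical sentences can be compared with its specification by classical reasoning. Take a network in which a node is active if it is a seed, or if the links reaching it from active nodes have positive total weight. This is expressed by the rules
\begin{equation}\label{net}
\begin{array}{l}
\id{act}(Y)\ar\id{seed}(Y),\\
\id{act}(Y)\ar\id{sum}\{Z,X:\id{link}(X,Y,Z)\land\id{act}(X)\}>0.
\end{array}
\end{equation}
Their completed definition \citep{cla78},
\begin{equation}\label{netcomp}
\forall Y\bigl(\id{act}(Y)\lrar\id{seed}(Y)\lor
\id{sum}\{Z,X\mid\id{link}(X,Y,Z)\land\id{act}(X)\}>0\bigr),
\end{equation}
is too weak, because it lets two nodes activate each other in the absence of seeds. The main theorem of \citet{hlr}, which extends a theorem of \citet{fag94}, says that completion characterizes the stable models of a finite program provided that the program is tight, and (\ref{net}) is not tight. Those authors ask for an extension to ``almost tight'' programs with simple recursive definitions, and they suggest using a least fixed point operator.

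Much is known about programs without aggregates. \citet{flt24} weakened tightness to local tightness. \citet{heu25} removed it, for infinite models as well as finite ones, by using integer levels in the ordered completion of \citet{asu12}. With aggregates, loop formulas \citep{liu06} and ordered completion \citep{asu15} are available when the aggregates are convex and their domains are finite. \citet{asu15} show also that convexity is the limit of first-order translations on finite structures, unless $\mathrm{NP}=\mathrm{coNP}$; see also \citet{alv13}. For unrestricted recursion through aggregates, the known characterizations quantify over sets of atoms \citep{lee12,fh25}.

There are three obstacles to a general completion theorem. First, aggregates need not be convex. If (\ref{net}) has negative weights, then activating one node can withdraw the support of another, and stability cannot be tested by deriving atoms one after another. Second, an aggregate may need infinitely many atoms to become true. Third, one tuple of an aggregate may be produced by infinitely many values of its local variables. We prove the following.
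\begin{itemize}
\item Fixed points overcome all three obstacles. The stable models of \emph{every} finite program with the aggregates of {\sc gringo}, or with any other definable aggregates, are the models of its fixpoint completion (Theorem~\ref{thm:fix}). For a tight program this is the usual completion.
\item The first obstacle alone does not require fixed points. An explicit first-order completion is correct for a class of programs that includes (\ref{net}), and for all programs on finite interpretations (Theorem~\ref{thm:fo}).
\item We characterize exactly the aggregate tests that always admit a first-order description, or equivalently a translation into a tight program (Theorem~\ref{thm:iff}). No complexity assumptions are used. In particular, fixed points cannot be removed from Theorem~\ref{thm:fix}. Nor can its definability assumption (Theorem~\ref{thm:def}).
\end{itemize}

Several ideas are borrowed. Theorem~\ref{thm:fix} applies the method by which Kleene and Spector showed that $\Pi^1_1$ relations are inductive \citep[Chapter~8]{mos74}. Theorem~\ref{thm:fo} combines loop formulas \citep{lin04} with finite certificates of minimality coded in an infinite domain, which were used for disjunctive programs by \citet{eit97} and \citet{zha17}. The counterexamples use the saturation technique of \citet{eit95}.

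Sections~\ref{sec:prog} and~\ref{sec:comp} review the setting and introduce induction axioms. The two completions are defined in Sections~\ref{sec:fix} and~\ref{sec:fo}, and Section~\ref{sec:ex} returns to the example. Their limits are the subject of Section~\ref{sec:lim}. Appendix~\ref{app:sem} recalls the semantics of programs, and Appendix~\ref{app:proofs} contains the proofs.

\section{Programs and Formulas}\label{sec:prog}

We use the languages of \citet{hlr}. We assume that the alphabet is countable and has infinitely many symbolic constants. Numerals are identified with integers.

{\sl Terms} are formed from numerals, symbolic constants, variables, $\id{inf}$ and $\id{sup}$ by applying symbolic constants (as function symbols), arithmetic operation names, and the interval symbol. A term without variables, operation names and intervals is {\sl precomputed}. The set $\U$ of precomputed terms is totally ordered, with $\id{inf}$ first, $\id{sup}$ last, and the integers in their usual order. A ground term $t$ has a finite set $[t]\subseteq\U$ of {\sl values}, and similarly for tuples. For $r,r'\in\U$ we have $[r]=\{r\}$, and $[r..r']$ is $\{r,\dots,r'\}$ if both are integers and is empty otherwise. It will not matter which operations are available.

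A {\sl program} is a set of {\sl basic rules} $p(\tup t)\ar\Body$, {\sl choice rules} $\{p(\tup t)\}\ar\Body$, and {\sl constraints} $\ar\Body$. A body is a conjunction of literals $q(\tup t)$ and $\id{not}\ q(\tup t)$, comparisons $t_1\prec t_2$, and {\sl aggregate expressions}
\begin{equation}\label{agg}
\alpha\{\tup t:\tup C\}\prec s.
\end{equation}
Here $\prec$ is one of $=,\neq,<,>,\leq,\geq$; the tuple $\tup t$ in (\ref{agg}) is non-empty; $\tup C$ is a conjunction of literals and comparisons; and $s$ is a variable or a precomputed term. A variable of a rule is {\sl local} if it occurs only between the braces of aggregate expressions, and {\sl global} otherwise. Substituting precomputed terms for the global variables gives an {\sl instance} of the rule.

Each aggregate name $\alpha$ denotes a function $\widehat\alpha$ from sets of tuples of precomputed terms to $\U$. We call $\alpha$ {\sl finitary} if some tuples can be designated as {\sl relevant} so that $\widehat\alpha(T)$ depends only on the relevant members of $T$, and is the same for all $T$ with infinitely many of them. All five aggregates of {\sc gringo}, namely $\id{count}$, $\id{sum}$, $\id{sum}{+}$, $\id{min}$ and $\id{max}$, are finitary \citep[Section~2.1]{geb15}. For $\id{count}$ all tuples are relevant, and the value in the infinite case is $\id{sup}$. For $\id{sum}$ a tuple is relevant if its first member (its weight) is a nonzero integer, and the value in the infinite case is $0$.

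An {\sl interpretation} is a set of atoms $p(\tup r)$ with precomputed $\tup r$. Note that such an atom is itself a member of $\U$. An {\sl interpretation of} a program $\Gamma$ is one that uses only the predicate symbols $p/n$ occurring in $\Gamma$. Stable models are defined in Appendix~\ref{app:sem}.

{\sl Formulas} are built from $p(\tup{arg})$, $\id{arg}_1\prec\id{arg}_2$ and $\id{arg}\in t$ (``$\id{arg}$ is a value of $t$'') by connectives and quantifiers over $\U$. {\sl Arguments} are built from variables, precomputed terms and expressions $\alpha\{\tup X\mid F\}$ by applying symbolic constants. The argument $\alpha\{\tup X\mid F\}$ denotes the value of $\widehat\alpha$ on the set of tuples $\tup X$ that satisfy the formula $F$. A {\sl sentence} is a closed formula.

As a tool we also allow predicate variables, which range over all relations on $\U$. An {\sl existential formula} is an expression $\exists\tup g\,F$, where $\tup g$ is a list of predicate variables and $F$ has no quantifiers over predicate variables.

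\section{Completion and Induction Axioms}\label{sec:comp}

The transformation $\phi$ turns a body into a formula, one conjunctive term at a time:
\[
\begin{array}{rcl}
p(\tup t)&\mapsto&\exists\tup Z(\tup Z\in\tup t\land p(\tup Z)),\\
\id{not}\ p(\tup t)&\mapsto&\exists\tup Z(\tup Z\in\tup t\land\neg p(\tup Z)),\\
t_1\prec t_2&\mapsto&\exists Z_1Z_2(Z_1\in t_1\land Z_2\in t_2\land Z_1\prec Z_2),\\
\alpha\{\tup t:\tup C\}\prec s&\mapsto&\alpha\{\tup Z\mid\exists\tup X(\tup Z\in\tup t\land\phi\tup C)\}\prec s,
\end{array}
\]
where $\tup X$ lists the local variables. For a basic rule $R$ with head $p(\tup t)$, let $F_R$ be $\tup V\in\tup t\land\phi(\Body)$. For a choice rule, add the conjunctive term $p(\tup V)$. The {\sl completion} of a finite program $\Gamma$ contains, for each of its predicate symbols $p/n$, the sentence
\[
\forall\tup V\Bigl(p(\tup V)\lrar\bigvee_R\exists\tup W\,F_R\Bigr),
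\]
where $R$ ranges over the rules with $p/n$ in the head and $\tup W$ lists the global variables of $R$. It also contains the universal closure of $\neg\phi(\Body)$ for each constraint.

The graph $G_\Gamma$ has an edge from the predicate symbol in the head of each rule to every predicate symbol occurring in a positive literal or an aggregate expression of its body. The program is {\sl tight} if $G_\Gamma$ is acyclic. \citet[Theorems~1 and~2]{hlr} prove that the stable models of a finite program $\Gamma$ satisfy its completion, and that if $\Gamma$ is tight then every interpretation of $\Gamma$ satisfying the completion is stable.

A {\sl recursive component} of $\Gamma$ is a strongly connected component $K$ of $G_\Gamma$ that contains an edge. The {\sl rules of $K$} are those whose head has its predicate symbol in $K$. By $I_K$ we denote the set of atoms of an interpretation $I$ with predicate symbols in $K$. This set is defined by the formula
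\[
\In_K(A):\quad\bigvee_{p/n\in K}\exists\tup V\bigl(A=p(\tup V)\land p(\tup V)\bigr).
\]

Let $h$ be a unary predicate variable. The transformation $\phi_h$ differs from $\phi$ in one respect: a \emph{positive} literal $q(\tup t)$ with its predicate symbol in $K$, inside or outside an aggregate, becomes $\exists\tup Z(\tup Z\in\tup t\land h(q(\tup Z)))$. For a rule $R$ of $K$ with head $p(\tup t)$ or $\{p(\tup t)\}$, define
\[
\Supp_R(A,\tup W,h):\quad
\exists\tup V\bigl(A=p(\tup V)\land\tup V\in\tup t\land p(\tup V)\bigr)\land\phi(\Body)\land\phi_h(\Body).
\]
A set of terms is {\sl inductive} for $K$ in $I$ if it satisfies
\[
\Ind_K(h):\quad\forall A(h(A)\rar\In_K(A))\land\bigwedge_R\forall A\tup W\bigl(\Supp_R(A,\tup W,h)\rar h(A)\bigr),
\]
where $R$ ranges over the rules of $K$. The {\sl induction axiom} for $K$ is
\begin{equation}\label{ind}
\forall h\bigl(\Ind_K(h)\rar\forall A(\In_K(A)\rar h(A))\bigr).
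\end{equation}
Completion and induction axioms together characterize stable models (Lemma~\ref{lem:ind}). This is a variant of the known second-order characterizations. Our task is to eliminate the quantifier over $h$.

\section{Fixpoint Completion}\label{sec:fix}

{\sl Fixpoint formulas} are obtained by adding the construct $[\mathrm{lfp}\ d,\tup X.\,F](\tup{arg})$ to the definition of a formula. All occurrences of the predicate variable $d$ in $F$ must be positive and outside aggregates. The construct says that $\tup{arg}$ belongs to the least relation $d$ such that $\forall\tup X(d(\tup X)\lrar F)$.

Fix a symbolic constant $c$. The {\sl members} of a precomputed term $c(r,l)$ are $r$ and the members of $l$. Terms of other forms have no members. Thus terms represent exactly the finite subsets of $\U$. By induction on terms, membership is the only relation satisfying
\begin{equation}\label{mem}
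\forall XL\bigl(\mem(X,L)\lrar\exists YL'(L=c(Y,L')\land(X=Y\lor\mem(X,L')))\bigr).
\end{equation}
In this section $\mem$ abbreviates the corresponding fixpoint formula.

An aggregate name $\alpha$ is {\sl definable} if, for every $k\geq1$, the condition $\widehat\alpha(g)=Y$ on a $k$-ary relation $g$ and a term $Y$ can be expressed by an existential formula containing neither aggregates nor predicate symbols. The five aggregates of {\sc gringo} are definable (Lemma~\ref{lem:five}).

If the aggregate names in the rules of $K$ are definable, then substituting their definitions turns (\ref{ind}) into the form $\forall\tup g\,F$, where $F$ has neither aggregates nor quantifiers over predicate variables (Lemma~\ref{lem:elim}). Put $F$ in negation normal form. We take a fixed point on finite lists of instances of subformulas of $F$, with each list read as a disjunction.

To each subformula $G$ of $F$, with free variables $\tup X_G$, we assign an argument $\code G$ and a formula $\Step_G$:
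\[
\begin{array}{l|l|l}
G&\code G&\Step_G\\\hline
g(\tup{arg})&g^+(\tup{arg})&\mem(g^-(\tup{arg}),L)\\
\neg g(\tup{arg})&g^-(\tup{arg})&\mem(g^+(\tup{arg}),L)\\
\text{any other literal}&f_G(\tup X_G)&G\\
G_1\land G_2&f_G(\tup X_G)&d(c(\code{G_1},L))\land d(c(\code{G_2},L))\\
G_1\lor G_2&f_G(\tup X_G)&d(c(\code{G_1},L))\lor d(c(\code{G_2},L))\\
\forall Y\,G_1&f_G(\tup X_G)&\forall Y\,d(c(\code{G_1},L))\\
\exists Y\,G_1&f_G(\tup X_G)&\exists Y\,d(c(\code{G_1},L))
\end{array}
\]
Here $g$ ranges over $\tup g$, the symbolic constants $g^+$, $g^-$, $f_G$ are new and distinct, and $d$, $L$ are new variables. The {\sl fixpoint sentence} of $K$ is
\begin{equation}\label{fix}
\Bigl[\mathrm{lfp}\ d,L.\ \bigvee_G\exists\tup X_G\bigl(\mem(\code G,L)\land\Step_G\bigr)\Bigr]\bigl(c(\code F,0)\bigr).
\end{equation}
The {\sl fixpoint completion} of $\Gamma$ is its completion together with the fixpoint sentences of its recursive components.

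\begin{theorem}\label{thm:fix}
Let $\Gamma$ be a finite program such that the aggregate names in the rules of its recursive components are definable. An interpretation of $\Gamma$ is a stable model of $\Gamma$ iff it satisfies the fixpoint completion of $\Gamma$.
\end{theorem}

For programs that use only the aggregates of {\sc gringo}, the hypothesis on aggregate names always holds. A tight program has no recursive components, so the main theorem of \citet{hlr} is a special case.

\section{First-Order Completion}\label{sec:fo}

\subsection{Convex and Open Tests}

Let $E$ be an aggregate expression (\ref{agg}) in an instance of a rule, and let $k$ be the length of $\tup t$. The {\sl test} of $E$ is the family
\[
Q=\{T\subseteq\U^k:\widehat\alpha(T)\prec s\}.
\]
By $T_E(I)$ we denote the set of tuples to which $\widehat\alpha$ is applied when $\phi E$ is evaluated in $I$. For $T\in Q$, we say that $Q$ is
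\begin{itemize}
\item {\sl convex below $T$} if $S\in Q$ and $S\subseteq S'\subseteq T$ imply $S'\in Q$;
\item {\sl open below $T$} if for every $S\in Q$ with $S\subseteq T$ there is a finite $T_0\subseteq T$ such that $Q$ contains all $S'\subseteq T$ with $S'\cap T_0=S\cap T_0$.
\end{itemize}
A test is {\sl convex} ({\sl open}) if it is convex (open) below each of its members. For any integer $n$ and any $k$ we have:
\[
\begin{array}{l|c|c}
\text{test}&\text{convex}&\text{open}\\\hline
\id{count}\prec n,\ \text{where $\prec$ is not $\neq$}&\text{yes}&\text{yes}\\
\id{count}\neq n,\ \text{where }n\geq1&\text{no}&\text{no}\\
\id{count}=\id{sup}&\text{yes}&\text{no}\\
\id{sum}\prec n,\ \text{where $0\prec n$ is false}&\text{no}&\text{yes}\\
\id{sum}\prec n,\ \text{where $0\prec n$ is true}&\text{no}&\text{no}
\end{array}
\]
The convexity column follows from two facts: $\id{count}$ is monotone, and a finite set of tuples can be extended to a finite set with any prescribed sum. In the first row, either $T$ is finite or finitely many members of $S$ witness the inequality. In the fourth row, $T$ has finitely many relevant tuples, and they form $T_0$. In the remaining rows, openness fails for $T=\U^k$: take $S=T$ in the third row, and $S=\emptyset$ in the second and the fifth.

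An aggregate expression is {\sl recursive} if it occurs in a rule of a recursive component $K$ and contains a positive literal with its predicate symbol in $K$. An expression (\ref{agg}) is {\sl projection-free} if each of its local variables is a member of the tuple $\tup t$. A program is {\sl projection-free} if all its recursive aggregate expressions are.

A program is {\sl regular on $I$} if the following holds for every recursive aggregate expression $E$ in every instance whose body is satisfied by $I$: the test of $E$ is open below $T_E(I)$, and either it is convex below $T_E(I)$ or $E$ is projection-free.

\subsection{Loop Sentences}

Now let $\mem/2$ be a predicate symbol that does not occur in $\Gamma$. We treat the terms $L$, $M$, $H$ as the finite sets of their members, so that inclusions between them abbreviate formulas with $\mem$. By $\Supp_R(B,\tup W,H)$ we denote the result of replacing $h(\cdot)$ by $\mem(\cdot,H)$ in $\Supp_R(B,\tup W,h)$. The formula
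\[
\mathrm{ES}_K(L,M):\quad\bigvee_R\exists B\tup W\Bigl(\mem(B,M)\land
\forall H\bigl(L\setminus M\subseteq H\subseteq\In_K\setminus M\rar\Supp_R(B,\tup W,H)\bigr)\Bigr)
\]
says that $M$ has an external support that does not depend on which finitely many atoms from outside $L$ are present. The {\sl loop sentence} of $K$ is
\begin{equation}\label{loop}
\forall A\Bigl(\In_K(A)\rar\exists L\bigl(\{A\}\subseteq L\subseteq\In_K\land
\forall M(\{A\}\subseteq M\subseteq L\rar\mathrm{ES}_K(L,M))\bigr)\Bigr).
\end{equation}
The {\sl first-order completion} of $\Gamma$ consists of its completion, sentence (\ref{mem}), and the loop sentences of its recursive components. By $I^+$ we denote the result of adding to $I$ all atoms $\mem(r,l)$ such that $r$ is a member of $l$.

\begin{theorem}\label{thm:fo}
Let $\Gamma$ be a finite program.
\begin{itemize}
\item[(i)] Let $I$ be an interpretation of $\Gamma$. Assume that $I$ is finite, or that the aggregate names of $\Gamma$ are finitary and $\Gamma$ is regular on $I$. Then $I$ is a stable model of $\Gamma$ iff $I^+$ satisfies the first-order completion of $\Gamma$.
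\item[(ii)] If the language includes $\id{count}$, then there is a sentence, with no predicate symbols other than those of $\Gamma$, that is satisfied by a finite interpretation of $\Gamma$ iff this interpretation is a stable model.
\end{itemize}
\end{theorem}

This does not conflict with the lower bound of \citet{asu15}, because our quantifiers range over the infinite set $\U$ even when $I$ is finite.

\section{Example}\label{sec:ex}

Add to (\ref{net}) the rules $\{\id{seed}(Y)\}$ and $\{\id{link}(X,Y,Z)\}$, which choose an arbitrary network. The only recursive component is $\{\id{act}/1\}$. The test $\id{sum}>0$ is not convex, but it is open, and both local variables belong to the tuple $Z,X$. So the program is regular on all interpretations.

By Theorem~\ref{thm:fo}, its stable models are characterized by (\ref{netcomp}) together with the loop sentence. In the presence of (\ref{netcomp}), that sentence reads as follows. Every active node $a$ lies in a finite set $L$ of active nodes with this property: each $M\subseteq L$ containing $a$ contains either a seed or a node $y$ such that
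\[
\id{sum}\{Z,X\mid\id{link}(X,y,Z)\land\mem(X,H)\}>0
\]
for every finite set $H$ of active nodes that includes $L\setminus M$ and is disjoint from $M$.

\section{Limits of Completion}\label{sec:lim}

A set of sentences {\sl describes} a program $\Gamma$ if the stable models of $\Gamma$ are exactly the restrictions of its models to the predicate symbols of $\Gamma$. Thus any number of auxiliary predicates may be used. We apply the same word to a closed fixpoint formula, and to a program (with stable models in place of models). For a set $\QQ$ of tests, a {\sl $\QQ$-program} is a finite program such that the tests of the recursive aggregate expressions in all its instances belong to $\QQ$.

\begin{theorem}\label{thm:iff}
Assume that all aggregate names are definable. For any set $\QQ$ of tests, the following conditions are equivalent:
\begin{itemize}
\item[(a)] every test in $\QQ$ is convex and open;
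\item[(b)] every $\QQ$-program is described by a sentence;
\item[(c)] every $\QQ$-program is described by a tight finite program;
\item[(d)] every $\QQ$-program is described by a set of sentences.
\end{itemize}
If (b)--(d) are restricted to projection-free $\QQ$-programs, then each of them is equivalent to
\begin{itemize}
\item[(a$'$)] every test in $\QQ$ is open.
\end{itemize}
\end{theorem}

When (a) or (a$'$) fails, there is a counterexample with four rules and one aggregate expression. For instance, each of the tests $\id{count}\neq1$, $\id{sum}\geq0$ and $\id{count}=\id{sup}$ gives a program that cannot be described by any first-order variant of ordered completion, or by any set of first-order loop formulas. The last of these tests is even monotone. The test $\id{sum}>0$ admits first-order descriptions for projection-free programs, but not for all programs. In view of Theorem~\ref{thm:fo}, these negative results necessarily involve infinite stable models.

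It remains to ask whether definability is needed. It is, and it cannot be weakened to Borel measurability. Here and below, the subsets of a countable set carry the product (Cantor) topology.

\begin{theorem}\label{thm:def}
An aggregate name $\alpha$ with a Borel function $\widehat\alpha$ can be added to the language so that the test $\alpha=1$ is open, and the projection-free program
\begin{equation}\label{bad}
\{p(X)\},\qquad q(X)\ar p(X)\land w,\qquad w\ar\alpha\{X:q(X)\}=1
\end{equation}
is not described by any closed fixpoint formula of the extended language.
\end{theorem}

\section{Conclusion}

With least fixed points, completion extends from tight programs to all finite programs with the aggregates of {\sc gringo}. Without them, it extends exactly as far as the convex open tests, or the open tests if there is no projection.

Two questions are left. We do not know whether the auxiliary predicate $\mem$ can be avoided in Theorem~\ref{thm:fo} for infinite interpretations. Also, the fixpoint sentences are not meant to be read as they stand, and it would be useful to have methods for simplifying them.

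\appendix

\section{Semantics of Programs}\label{app:sem}

We recall the translation $\tau$ into infinitary propositional formulas \citep[Appendix~A]{hlr}. Ground literals $p(\tup t)$ and $\id{not}\ p(\tup t)$ become $\bigvee_{\tup r\in[\tup t]}p(\tup r)$ and $\bigvee_{\tup r\in[\tup t]}\neg p(\tup r)$. A ground comparison becomes $\top$ if it holds for some values of its terms, and $\bot$ otherwise. Conjunctions are translated termwise. An aggregate expression (\ref{agg}) in an instance, with local variables $\tup X$ and test $Q$, becomes the conjunction of the implications
\begin{equation}\label{tauagg}
\bigwedge_{\tup r\in\Delta}\tau(\tup C^{\tup X}_{\tup r})\rar\bigvee_{\tup r\notin\Delta}\tau(\tup C^{\tup X}_{\tup r})
\end{equation}
over all sets $\Delta$ of values of $\tup X$ such that $\bigcup_{\tup r\in\Delta}[\tup t^{\tup X}_{\tup r}]\notin Q$. (The superscript and subscript denote substitution.) Instances of basic rules, choice rules and constraints become, respectively,
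\[
\tau(\Body)\rar\bigwedge_{\tup r\in[\tup t]}p(\tup r),\qquad
\tau(\Body)\rar\bigwedge_{\tup r\in[\tup t]}(p(\tup r)\lor\neg p(\tup r)),\qquad
\neg\tau(\Body).
\]
The conjunction of all these formulas is $\tau\Gamma$.

Negation $\neg F$ stands for $F\rar\bot$. The {\sl reduct} $F^I$ is obtained by replacing with $\bot$ every atom and every implication in $F$ that $I$ does not satisfy. An interpretation $I$ is a {\sl stable model} of $\Gamma$ if it is a minimal model of $(\tau\Gamma)^I$.

\section{Proofs}\label{app:proofs}

\subsection{Relationship between Reducts and Induction Axioms}

The two lemmas of this section adapt known facts about reducts of aggregates \citep{fer11} and about splitting \citep{fllp09}.

Fix an interpretation $I$ of a finite program $\Gamma$. For $J\subseteq I$ we define when a part of the body of an instance {\sl holds in $J$}. A positive literal $p(\tup t)$ holds if $p(\tup r)\in J$ for some $\tup r\in[\tup t]$. A negative literal or a comparison holds if $I$ satisfies its translation. A conjunction holds if all its terms hold. For an aggregate expression $E$ with test $Q$, put
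\[
\Delta(J)=\{\tup r:\tup C^{\tup X}_{\tup r}\text{ holds in }J\},\qquad
T_E(J)=\bigcup_{\tup r\in\Delta(J)}[\tup t^{\tup X}_{\tup r}].
\]
For $J=I$ this agrees with our earlier notation. We say that $E$ holds in $J$ if both $T_E(I)$ and $T_E(J)$ belong to $Q$. A body holds in $I$ iff $I$ satisfies $\phi(\Body)$, and a body that holds in $J$ holds in $I$.

\medskip\noindent{\bf Observation.} {\sl The set $T_E(J)$ is monotone in $J$, and each of its members belongs to $T_E(J_0)$ for some finite $J_0\subseteq J$.}

\medskip
Indeed, one atom for each positive literal suffices to make $\tup C^{\tup X}_{\tup r}$ hold.

We say that $J$ {\sl supports} an atom $p(\tup r)\in I$ by an instance with head $p(\tup t)$ or $\{p(\tup t)\}$ if $\tup r\in[\tup t]$ and the body holds in $J$.

\begin{lemma}\label{lem:red}
$I$ is stable iff $I$ satisfies $\tau\Gamma$ and no proper subset of $I$ contains all the atoms that it supports.
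\end{lemma}

\begin{proof}
First we check that $J$ satisfies $(\tau B)^I$ iff $B$ holds in $J$. For literals and comparisons this is immediate. Implication (\ref{tauagg}) is false in $I$ iff $\Delta=\Delta(I)$. When it is true in $I$, its reduct is false in $J$ iff $\Delta=\Delta(J)$. So $J$ satisfies $(\tau E)^I$ iff neither of these two sets contributes an implication, that is, iff $E$ holds in $J$.

If $I$ does not satisfy $\tau\Gamma$ then the reduct has no models. Otherwise, every $J\subseteq I$ satisfies the reducts of the constraints. The reduct of any other instance is satisfied by $J$ iff $J$ contains the atoms that it supports by that instance.
\end{proof}

When a component $K$ is fixed, we apply the words ``holds in'' and ``supports'', and the notation $T_E$, to a set $H\subseteq I_K$ by applying them to $H\cup(I\setminus I_K)$. The definition of $\phi_h$ then shows that $\Supp_R(a,\tup w,H)$ is true in $I$ iff $H$ supports $a$ by the instance of $R$ given by $\tup w$. Hence $H$ is inductive iff it contains all atoms of $I_K$ that it supports.

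\begin{lemma}\label{lem:ind}
$I$ is stable iff it satisfies the completion of $\Gamma$ and the induction axioms for all recursive components.
\end{lemma}

\begin{proof}
A stable model satisfies the completion \citep[Theorem~1]{hlr}. If a proper subset $H$ of $I_K$ were inductive, then $H\cup(I\setminus I_K)$ would contradict Lemma~\ref{lem:red}.

Conversely, the completion says that $I$ satisfies $\tau\Gamma$ and supports all its atoms. Suppose that $J\subsetneq I$ contains all the atoms that it supports. Choose a strongly connected component $K$ with $J_K\neq I_K$ from which no other such component is reachable. The positive literals in the rules with heads in $K$ refer only to $K$ and to components on which $J$ agrees with $I$. If $K$ is recursive, it follows that $J_K$ is inductive, contrary to (\ref{ind}). If it is not, these literals do not refer to $K$. Then $J$ supports the same atoms of $I_K$ as $I$ does, namely all of them, contrary to $J_K\neq I_K$.
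\end{proof}

\subsection{Eliminating Aggregates}

Up to equivalence, existential formulas are closed under $\land$, $\lor$, $\exists X$ and $\forall X$. For the last operation, give the quantified predicate variables an additional argument $X$.

Existential formulas can also use arithmetic, whatever operation names the language has. The integers are defined by $X\in X..X$, the natural numbers by $X\in0..X$, and successor is definable from $<$. Addition and multiplication can then be introduced by existentially quantified predicate variables, because their recursion equations determine them.

\begin{lemma}\label{lem:five}
The aggregates $\id{count}$, $\id{sum}$, $\id{sum}{+}$, $\id{min}$ and $\id{max}$ are definable.
\end{lemma}

\begin{proof}
In each case relevance is expressed by a formula without aggregates: the relevant tuples are all tuples, or those of nonzero weight, or those of positive weight. The equality $\widehat\alpha(g)=Y$ holds iff one of two conditions does. The first is that $\N$ can be mapped injectively into the relevant tuples of $g$, and $Y$ is the value for the infinite case. The second is that these tuples have an enumeration $\tup z_1,\dots,\tup z_n$ without repetitions, and there is a sequence $\widehat\alpha(\emptyset)=y_0,\dots,y_n=Y$ of partial results. Here $y_i$ is obtained from $y_{i-1}$ by adding $1$, by adding the weight of $\tup z_i$, or by taking the minimum or maximum with the first member of $\tup z_i$. Both conditions are existential.
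\end{proof}

\begin{lemma}\label{lem:elim}
A formula whose aggregate names are definable, possibly with free predicate variables, is equivalent to an existential formula without aggregates.
\end{lemma}

\begin{proof}
We use induction on the nesting depth of aggregates. By introducing quantified variables for their values, we may assume that aggregates occur only in equalities $\alpha\{\tup X\mid G\}=Y$. Push negations inward, and rewrite a negated equality of this form as $\exists Y'(\alpha\{\tup X\mid G\}=Y'\land Y'\neq Y)$. By the closure properties above, it remains to consider one such equality. It is equivalent to
\[
\exists g\Bigl(\forall\tup X\bigl((g(\tup X)\land G)\lor(\neg g(\tup X)\land\neg G)\bigr)\land\widehat\alpha(g)=Y\Bigr).
\]
Apply the induction hypothesis to $G$ and $\neg G$, and substitute the definition of $\alpha$.
\end{proof}

Applied to the negation of the part of (\ref{ind}) that follows $\forall h$, the lemma gives the form $\forall\tup g\,F$ used in Section~\ref{sec:fix}.

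\subsection{Proof of Theorem~\ref{thm:fix}}

By Lemma~\ref{lem:ind}, it is enough to show that (\ref{fix}) is equivalent to $\forall\tup g\,F$. Fix an interpretation, and let $D$ be the least fixed point in (\ref{fix}). The terms $g^+(\tup r)$, $g^-(\tup r)$ and $f_G(\tup r)$ will be called the {\sl codes} of $g(\tup r)$, $\neg g(\tup r)$ and $G^{\tup X_G}_{\tup r}$.

Assume that $c(\code F,0)\in D$, and choose any values for $\tup g$. Let $D'$ be the set of terms that have a member coding a true formula. Suppose that a term $l\notin D'$ satisfies the disjunction in (\ref{fix}) for $d=D'$, through a member coding an instance of $G$. Since $l\notin D'$, a term $c(u,l)$ belongs to $D'$ iff $u$ codes a true formula. So in the last five rows of the table, $\Step_G$ implies that the instance is true. In the first two rows it implies that $l$ has members coding complementary literals. Either way $l\in D'$, a contradiction. Thus $D'$ is closed under the operator in (\ref{fix}), so that $D\subseteq D'$, and $F$ is true.

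Now assume that $l_0=c(\code F,0)$ is not in $D$. Take a sequence $(u_n,r_n)$ in which every pair of precomputed terms occurs infinitely often. We define terms $l_n\notin D$. If $u_n$ is not a member of $l_n$ coding a formula from the last four rows, put $l_{n+1}=l_n$. Otherwise the corresponding formula $\Step_G$ is false for $d=D$ and $L=l_n$. We put $l_{n+1}=c(u,l_n)$, with $u$ chosen as follows.
\begin{itemize}
\item For a conjunction or a universal formula, $u$ codes a conjunctive term or an instance for which $c(u,l_n)\notin D$.
\item For a disjunction, $u$ codes the first disjunctive term if $r_n=0$, and the second otherwise. For $\exists Y\,G_1$, it codes the instance with $Y=r_n$. In these cases every choice gives $c(u,l_n)\notin D$.
\end{itemize}
Let $\Sigma$ be the set of all members of the terms $l_n$. Make $g(\tup r)$ true iff $g^-(\tup r)\in\Sigma$. Since no $l_n$ is in $D$, the set $\Sigma$ does not contain both $g^+(\tup r)$ and $g^-(\tup r)$, and the other literals coded in $\Sigma$ are false. So all literals coded in $\Sigma$ are false. By the construction and induction on formulas, all formulas coded in $\Sigma$ are false. In particular, $F$ is false for these values of $\tup g$.\qed

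\subsection{Proof of Theorem~\ref{thm:fo}}

\begin{lemma}\label{lem:open}
Assume that $I$ is finite or $\Gamma$ is regular on $I$. For any instance of a rule of a recursive component $K$, the sets $H\subseteq I_K$ in which its body holds form an open subset of the power set of $I_K$.
\end{lemma}

\begin{proof}
If $I$ is finite then the space is discrete. If the body does not hold in $I$ then the subset is empty. Otherwise we consider the conjunctive terms separately. Whether a literal, a comparison or a nonrecursive aggregate expression holds in $H$ depends on finitely many atoms. Let $E$ be a recursive aggregate expression, with test $Q$, that holds in $H$. Take $T_0$ from the definition of openness for $T=T_E(I)$ and $S=T_E(H)$.

If $E$ is projection-free, then a tuple $\tup z$ belongs to $[\tup t^{\tup X}_{\tup r}]$ for at most one $\tup r$. So whether $\tup z\in T_E(H')$ depends on finitely many atoms. For all $H'$ near $H$ we therefore have $T_E(H')\cap T_0=S\cap T_0$, and $T_E(H')\in Q$.

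Otherwise $Q$ is convex below $T$. Note that $S\cap T_0\in Q$. By the Observation, there is a finite $H_0\subseteq H$ such that $S\cap T_0\subseteq T_E(H')\subseteq T$ whenever $H_0\subseteq H'\subseteq I_K$. For these $H'$, convexity gives $T_E(H')\in Q$.
\end{proof}

\begin{lemma}\label{lem:approx}
Assume that $I$ is finite or the aggregate names of $\Gamma$ are finitary. If the body of an instance does not hold in $H^*\subseteq I_K$, then every finite subset of $H^*$ is included in a finite $H\subseteq H^*$ in which it does not hold.
\end{lemma}

\begin{proof}
If $I$ is finite, take $H=H^*$. If the body fails in $I$, or if a literal or comparison in it fails in $H^*$, then it fails in all subsets of $H^*$. Otherwise it contains an aggregate expression $E$, with test $Q$, such that $T_E(I)\in Q$ and $T_E(H^*)\notin Q$. The aggregate has different values on these two sets, so the smaller set $T_E(H^*)$ has only finitely many relevant tuples. By the Observation, for all sufficiently large finite $H\subseteq H^*$ the set $T_E(H)$ has the same relevant tuples. Hence it is not in $Q$.
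\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:fo}.}
(i) By Lemma~\ref{lem:ind}, it is enough to show that (\ref{loop}) holds in $I^+$ iff $I_K$ has no proper inductive subset.

Assume (\ref{loop}), and suppose that $H^*$ is inductive and $a\in I_K\setminus H^*$. Take the set $L$ provided for $a$, and put $M=L\setminus H^*$. By $\mathrm{ES}_K(L,M)$, there are $b\in M$ and an instance by which every finite $H$ with $L\cap H^*\subseteq H\subseteq H^*$ supports $b$. By Lemma~\ref{lem:approx}, the body of this instance holds in $H^*$. So $b\in H^*$, a contradiction.

Conversely, assume that no proper subset is inductive, and take $a\in I_K$. Every $H\subseteq I_K\setminus\{a\}$ supports some $b_H\in I_K\setminus H$ by some instance. By Lemma~\ref{lem:open}, there is a finite $L_H\subseteq I_K$ containing $b_H$ such that all subsets of $I_K$ that agree with $H$ on $L_H$ support $b_H$ by the same instance. By compactness, finitely many of these neighborhoods cover the power set of $I_K\setminus\{a\}$. Let $L$ be the union of $\{a\}$ and the corresponding sets $L_H$.

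Let $a\in M\subseteq L$. Then $L\setminus M$ agrees on $L_H$ with one of the chosen sets $H$. Since $b_H\in L_H\setminus H$, we get $b_H\in M$. Every $H'$ with $L\setminus M\subseteq H'\subseteq I_K\setminus M$ agrees with $L\setminus M$ on $L$, hence with $H$ on $L_H$. So it supports $b_H$ by the instance chosen for $H$. This proves $\mathrm{ES}_K(L,M)$.

(ii) The sum and the product of natural numbers $M$, $N$ are given by
\[
\begin{array}{l}
\id{count}\{X,Y\mid(X=0\land Y\in1..M)\lor(X=1\land Y\in1..N)\},\\
\id{count}\{X,Y\mid X\in1..M\land Y\in1..N\}.
\end{array}
\]
Every computable relation on $\N$ is first-order definable from addition and multiplication. So some formula $\id{bit}(M,N)$ without predicate symbols says that $M,N\in\N$ and the $M$-th binary digit of $N$ is $1$. In the loop sentence of $K$, replace $\mem(A,N)$ by
\[
\In_K(A)\land\exists M\bigl(M=\id{count}\{B\mid\In_K(B)\land B<A\}\land\id{bit}(M,N)\bigr).
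\]
If $I$ is finite, then the value of $M$ determines $A\in I_K$. So the sets represented by terms under this reading are exactly the subsets of $I_K$. Sentence (\ref{loop}) refers only to subsets of $I_K$, and its truth value is unchanged. The conjunction of the completion and the modified loop sentences is the required sentence.\qed

\subsection{Proof of Theorem~\ref{thm:iff}}

In this section all aggregate names are definable. We use two classical results. The first is Kreisel's uniformization theorem \citep[4B.4]{mos09}: every (lightface) $\Pi^1_1$ relation $P(x,y,n)$, where $x,y\in2^\N$ and $n\in\N$, includes a $\Pi^1_1$ relation $P^*$ such that whenever $P(x,y,n)$ holds for some $n$, $P^*(x,y,n)$ holds for exactly one $n$. The second is that the well-orders of $\N$ do not form an analytic subset of the space of linear orders of $\N$ \citep[Section~27]{kec95}.

The next lemma is a form of the fact that a Borel set with compact sections has a Borel projection.

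\begin{lemma}\label{lem:compact}
For any formula $F(h,A)$ with a unary predicate variable $h$, there is an existential formula $F^\circ(A)$, with no new predicate symbols, that has the following property. For every interpretation $I$ and every $a\in\U$ such that $\{H\subseteq\U:I\models F(H,a)\}$ is closed, $I$ satisfies $F^\circ(a)$ iff this set is empty.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:elim}, both $F$ and $\neg F$ are equivalent to existential formulas without aggregates. We may assume that in these formulas predicate variables are applied only to variables. The other atomic subformulas define finitely many relations on $\U$. Given a bijection $e:\N\to\U$, let $x\in2^\N$ code, in a fixed computable way, the preimages of these relations and of $\{a\}$. Reading the two existential formulas over $\N$, we obtain $\Sigma^1_1$ relations $P^+(x,y)$ and $P^-(x,y)$ that do not depend on $I$, $a$ or $e$. For a code $x$ as above, they say that $F$ is true, respectively false, of the set $\{e(n):y(n)=1\}$.

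Write $y|n$ for the prefix of $y$ of length $n$. The relation
\[
P(x,y,n):\quad\neg P^-(x,y)\ \lor\ \forall y'\bigl(y'|n=y|n\rar\neg P^+(x,y')\bigr)
\]
is $\Pi^1_1$. Take $P^*$ from Kreisel's theorem, and define, for finite binary strings $\sigma$,
\[
C(x,\sigma):\quad\exists y\bigl(P^-(x,y)\land\sigma\text{ is a prefix of }y\land\forall n(n\neq|\sigma|\rar\neg P^*(x,y,n))\bigr).
\]
This relation is $\Sigma^1_1$.

Let $x$ be a code for $I$ and $a$ as in the statement, so that $Y=\{y:P^+(x,y)\}$ is closed. For each $y\notin Y$ there is exactly one $n$ with $P^*(x,y,n)$, and no extension of $y|n$ is in $Y$. The strings satisfying $C(x,\sigma)$ are precisely these prefixes. So their extensions form the complement of $Y$. By compactness, $Y$ is empty iff, for some $m$, every string of length $m$ has a prefix $\sigma$ with $C(x,\sigma)$. This is a $\Sigma^1_1$ condition on $x$. The formula $F^\circ(A)$ introduces arithmetic, and says that there exist a bijection $e$ and a corresponding code $x$ satisfying this condition.
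\end{proof}

\begin{lemma}\label{lem:tight}
If a finite program is described by a sentence, then it is described by a tight finite program.
\end{lemma}

\begin{proof}
Write the sentence $F$ using $\bot$, $\rar$ and $\forall$, with distinct bound variables, and with aggregates only in equalities $\alpha\{\tup X\mid G\}=Y$. For each subformula $G$, including those inside aggregates, let $A_G$ and $A'_G$ be atoms with new predicate symbols whose arguments are the free variables of $G$. Take the choice rule $\{p(\tup X)\}$ for every predicate symbol of $F$ or of the given program, the constraint $\ar\id{not}\ A_F$, and the following rules:
\begin{itemize}
\item $A_G\ar G$, if $G$ is an atom or a comparison without aggregates;
\item $A_G\ar\id{arg}=t$, if $G$ is $\id{arg}\in t$;
\item $A_G\ar\alpha\{\tup X:A_{G_1}\}=Y$, if $G$ is $\alpha\{\tup X\mid G_1\}=Y$;
\item $A_G\ar\id{not}\ A_{G_1}$ and $A_G\ar A_{G_2}$, if $G$ is $G_1\rar G_2$;
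\item $A'_G\ar\id{not}\ A_{G_1}$ and $A_G\ar\id{not}\ A'_G$, if $G$ is $\forall Y\,G_1$.
\end{itemize}
This program is tight. By induction on $G$, its completion says that each $A_G$ is equivalent to $G$, that each $A'_G$ is equivalent to $\neg G$, and that $F$ is true. Now apply Theorem~2 of \citet{hlr}.
\end{proof}

For the negative part, let $Q$ be the test given by $\alpha$, $\prec$, $s$ and the tuple length $k$. Consider the program
\begin{equation}\label{hard}
\begin{array}{l}
\{b(V,X,Y)\},\\
w(\id{top}),\\
w(V)\ar b(V,X,Y)\land w(X)\land w(Y),\\
w(V)\ar V=0..V\land E,
\end{array}
\end{equation}
where $E$ is one of the expressions
\[
E_1:\ \alpha\{\tup Z:w(f(V,\tup Z))\}\prec s,\qquad
E_2:\ \alpha\{\tup Z:w(f(V,\tup Z,X))\}\prec s,
\]
and $\tup Z$ consists of $k$ distinct new variables. The comparison $V=0..V$ says that $V\in\N$. Note that $E_1$ is projection-free.

\begin{lemma}\label{lem:hard}
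If $Q$ is not open and $E$ is $E_1$, or if $Q$ is not convex and $E$ is $E_2$, then the set of stable models of (\ref{hard}) is not analytic.
\end{lemma}

\begin{proof}
To each strict linear order $\lhd$ on $\N$ we assign a set of terms called {\sl nodes} and a set of {\sl clauses} $v\Leftarrow x,y$ between nodes. We write $v\Leftarrow x$ for $v\Leftarrow x,x$. The nodes are $\id{top}$, the natural numbers, and certain terms $f(v,\dots)$ with $v\in\N$, which we call the nodes {\sl of $v$}. For each node $x$ of $v$ there is a clause $x\Leftarrow v$. Further clauses are given below. Let $I_\lhd$ consist of the atoms $w(x)$ for all nodes and the atoms $b(v,x,y)$ for all clauses.

For a set $H$ of nodes, let $T_v(H)$ be the set of tuples $\tup z$ such that $H$ contains a node $f(v,\tup z)$ or $f(v,\tup z,u)$. In both cases below, if $H$ is the set of all nodes then $T_v(H)$ is a fixed set $T\in Q$. Call $H$ {\sl saturated} if it contains $\id{top}$, is closed under the clauses, and contains every $v\in\N$ with $T_v(H)\in Q$. The interpretation $I_\lhd$ satisfies the rules of (\ref{hard}). So by Lemma~\ref{lem:red}, it is stable iff every saturated set contains all nodes.

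Let $\Omega$ be the largest well-ordered initial segment of $\lhd$. Every $v\notin\Omega$ has a predecessor outside $\Omega$. We will establish two claims:
\begin{itemize}
\item[(1)] a saturated set that contains all $\lhd$-predecessors of $v$ contains $v$;
\item[(2)] there is a saturated set $H$ with $H\cap\N=\Omega$.
\end{itemize}
For (2), we put into $H$ the node $\id{top}$, all $v\in\Omega$ together with all their nodes, and some nodes of each $v\notin\Omega$. Only the conditions concerning $v\notin\Omega$ will need checking.

\medskip\noindent{\sl Case 1: $Q$ is not open.} There are $S\subseteq T$ in $Q$ such that every finite $T_0\subseteq T$ fails the definition of openness. Exhausting $T$ by finite sets, we obtain subsets $S_0,S_1,\dots$ of $T$ outside $Q$ and numbers $m(\tup z)$, for $\tup z\in T$, such that
\begin{equation}\label{conv}
\tup z\in S_n\ \text{ iff }\ \tup z\in S\qquad\text{whenever }n\geq m(\tup z).
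\end{equation}
For $v,n\in\N$, let $v_n$ be the $\lhd$-greatest number $u$ with $u<n$ and $u\lhd v$, or $\id{top}$ if there is none. The nodes of $v$ are $f(v,\tup z)$ for $\tup z\in T$. The further clauses are
\[
f(v,\tup z)\Leftarrow v_{m(\tup z)}\quad(\tup z\in S),\qquad
v\Leftarrow f(v,\tup z),\,v_{m(\tup z)}\quad(\tup z\in T\setminus S).
\]
In the situation of (1), all $v_n$ belong to the saturated set $H$, so $S\subseteq T_v(H)$. If equality holds then $v\in H$ because $S\in Q$. If not, then $v\in H$ by a clause of the second kind.

For (2), let $v\notin\Omega$. The sequence $v_0,v_1,\dots$ begins with $\id{top}$, is nondecreasing if $\id{top}$ is regarded as least, and eventually leaves $\Omega\cup\{\id{top}\}$. Let $n$ be the last index with $v_n\in\Omega\cup\{\id{top}\}$. Put $f(v,\tup z)$ into $H$ iff $\tup z\in S_n$. Then $T_v(H)=S_n\notin Q$. If $v_{m(\tup z)}\in H$ then $m(\tup z)\leq n$, and (\ref{conv}) shows that $f(v,\tup z)\in H$ iff $\tup z\in S$. So $H$ is closed under the clauses of both kinds.

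\medskip\noindent{\sl Case 2: $Q$ is not convex.} There are $S\subseteq S'\subseteq T$ with $S,T\in Q$ and $S'\notin Q$. The nodes of $v$ are $f(v,\tup z,u)$, where $\tup z\in T$, and $u=\id{top}$ or $u\lhd v$. The further clauses are
\[
f(v,\tup z,\id{top})\Leftarrow\id{top}\quad(\tup z\in S),\qquad
v\Leftarrow f(v,\tup z,u),\,u\quad(\tup z\in T\setminus S).
\]
Claim (1) follows as before: $S\subseteq T_v(H)$, and either equality holds or a clause of the second kind applies. For (2), given $v\notin\Omega$, choose $u\lhd v$ outside $\Omega$. Put into $H$ the nodes $f(v,\tup z,\id{top})$ for $\tup z\in S$ and $f(v,\tup z,u)$ for $\tup z\in S'\setminus S$. Then $T_v(H)=S'\notin Q$, and no clause of the second kind applies, because $u\notin H$.

\medskip
If $\lhd$ is a well-order, then by (1) a saturated set includes $\N$, and hence contains all nodes. If it is not, then (2) gives a saturated set that does not contain all nodes. So $I_\lhd$ is stable iff $\lhd$ is a well-order. Whether a given atom belongs to $I_\lhd$ depends on finitely many comparisons in $\lhd$, so the map $\lhd\mapsto I_\lhd$ is continuous. Continuous preimages of analytic sets are analytic, and the lemma follows.
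\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:iff}.}
Let $\Gamma$ be a $\QQ$-program. Assume (a), or assume (a$'$) and that $\Gamma$ is projection-free. Then $\Gamma$ is regular on every interpretation $I$. By Lemma~\ref{lem:open}, the subsets of $I_K$ that support an atom of $I_K$ without containing it form an open set. So the inductive sets form a closed set. Apply Lemma~\ref{lem:compact} to $F_K(h,A)=\Ind_K(h)\land\neg h(A)$. It shows that (\ref{ind}) is equivalent to $\forall A(\In_K(A)\rar F_K^\circ(A))$. The conjunction of these formulas and the completion is equivalent to an existential formula $\exists\tup g\,G$. Replace the members of $\tup g$ in $G$ by new predicate symbols. By Lemma~\ref{lem:ind}, the resulting sentence describes $\Gamma$. This proves (b).

Lemma~\ref{lem:tight} shows that (b) implies (c). For the step from (c) to (d), take the completion of the tight program, and add $\forall\tup X\neg p(\tup X)$ for the predicate symbols of $\Gamma$ that do not occur in it.

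Finally, a formula without aggregates defines a Borel set of interpretations and values of its predicate variables. So by Lemma~\ref{lem:elim}, the models of any sentence form an analytic set. There are countably many sentences, and analytic sets are closed under countable intersections and continuous images. Hence the stable models of a program described by a set of sentences form an analytic set. By Lemma~\ref{lem:hard}, (d) implies (a), and its projection-free version implies (a$'$).\qed

\subsection{Proof of Theorem~\ref{thm:def}}

Identify finite binary strings with numerals. For $x\in2^\N$, let $T_x$ be the set of prefixes of $x$. An infinite set is included in at most one $T_x$. Call a countable family $\CC$ {\sl admissible} if each of its members is an infinite proper subset of some $T_x$, and no $T_x$ includes two members. Say that $\CC$ {\sl meets} $x$ if $T_x$ includes a member of $\CC$. Put
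\[
Q_\CC=\{S:S\subseteq T_x\text{ for some }x\}\setminus\CC,
\]
and let $\widehat\alpha_\CC$ take the value $1$ on $Q_\CC$ and $0$ elsewhere. The family $Q_\CC$ is Borel, being a closed set minus a countable set. It is open as a test, because each of its members has at most one subset outside $Q_\CC$.

Let $I_x=\{w\}\cup\{p(r),q(r):r\in T_x\}$. It satisfies the rules of (\ref{bad}), and $T_x\in Q_\CC$. A proper subset $J$ of $I_x$ contains all the atoms that it supports iff it contains all $p(r)$ with $r\in T_x$, omits $w$, and satisfies $\{r:q(r)\in J\}\in\CC$. By Lemma~\ref{lem:red}, when $\alpha$ denotes $\widehat\alpha_\CC$,
\begin{equation}\label{meets}
I_x\text{ is stable iff $\CC$ does not meet }x.
\end{equation}

When a closed fixpoint formula is evaluated in an interpretation, $\widehat\alpha$ is applied to countably many sets: one for each subargument $\alpha\{\tup X\mid G\}$ and each choice of values of its free variables. (No predicate variable is free in $G$.) Call these sets {\sl consulted}. By induction on subexpressions, changing $\widehat\alpha$ on other sets does not change the truth value.

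Enumerate the closed fixpoint formulas as $F_0,F_1,\dots$. We build increasing sequences of admissible families $\CC_n$, countable families $\mathcal N_n$, and finite sets $X_n\subseteq2^\N$, all initially empty. An admissible family is {\sl $n$-allowed} if it includes $\CC_n$, is disjoint from $\mathcal N_n$, and meets no member of $X_n$. We keep $\CC_n$ itself $n$-allowed. At step $n$, choose $x_n\notin X_n$ that $\CC_n$ does not meet.

\medskip\noindent{\sl Case 1:} for some $n$-allowed $\CC$ that does not meet $x_n$, the formula $F_n$, evaluated with $\widehat\alpha_\CC$, has a model whose restriction is $I_{x_n}$. Fix such a family and such a model. Add to $\mathcal N_n$ the consulted sets that are not in $\CC$, obtaining $\mathcal N_{n+1}$. Choose an infinite proper subset $S$ of $T_{x_n}$ outside $\mathcal N_{n+1}$, and put $\CC_{n+1}=\CC\cup\{S\}$ and $X_{n+1}=X_n$.

\medskip\noindent{\sl Case 2:} there is no such family. Add $x_n$ to $X_n$, and change nothing else.

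\medskip
The union $\CC^*$ of the families $\CC_n$ is $n$-allowed for every $n$. Let $\alpha$ denote $\widehat\alpha_{\CC^*}$. If Case~1 applied at step $n$, then $\CC^*$ agrees with $\CC$ on the consulted sets. So $I_{x_n}$ is still the restriction of a model of $F_n$, but by (\ref{meets}) it is not stable. If Case~2 applied, then $\CC^*$ does not meet $x_n$. So $I_{x_n}$ is stable, but it is not the restriction of any model of $F_n$. In both cases $F_n$ does not describe (\ref{bad}).\qed

\end{document}
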